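\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\e}{{\rm e}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\vr}{{\bf r}}
\newcommand{\iqm}{I_{\rm qm}}
\newcommand{\icl}{I_{\rm class}}
\newcommand{\is}{I_{\rm s}}
\newcommand{\tcl}{\Theta_{\rm class}}
\newcommand{\ts}{\Theta_{\rm s}}

\begin{document}

\title{Moment of inertia of a mesoscopic interacting Bose gas:\\
exact cycle formulas and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The superfluid fraction of a trapped cloud measures how far its moment
of inertia falls below the rigid value. For ideal bosons in a harmonic
trap both moments are known sums over permutation cycles.

We extend these formulas to interacting bosons in a general trap, at
every particle number and temperature. The exact corrections consist of
squares and of terms linear in the Laplacian of the potential. The cycle
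sums therefore become sharp upper and lower bounds. For Coulomb
repulsion in a spherical harmonic trap the lower bound holds at any
coupling, while it fails for every steeper softened power law. For
arbitrary smooth pair potentials it survives up to a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

A trapped Bose gas follows a slow rotation only in part. Its quantum
mechanical moment of inertia $\iqm$ is smaller than the rigid value
$\icl$, and the deficit $\is=\icl-\iqm$ defines the superfluid fraction
$\rho_{\rm s}/\rho=\is/\icl$. Since Feynman's work \cite{Feynman},
superfluidity has been attributed to long permutation cycles.

For the ideal gas in a harmonic trap this picture is quantitative.
Stringari \cite{Stringari} calculated the response in the grand
canonical ensemble. Schneider and Wallis \cite{SW} treated a fixed
number $N$ of particles and found that both moments are linear in the
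mean cycle numbers. Such formulas still serve as benchmarks for path
integral Monte Carlo (PIMC) codes \cite{Dornheim}. Further exact work
covers harmonic pair forces \cite{Brosens} and the distribution of the
classical moment of the ideal gas \cite{KMS}.

For other interactions the link between cycles and inertia comes from
simulations \cite{SKC,Ceperley}. Dornheim, Filinov and Bonitz
\cite{DFB}, for example, observed for trapped charged bosons that equal
superfluid fractions go with nearly equal cycle distributions.

The rigorous results are of a different kind. Lieb, Seiringer and
Yngvason \cite{LSY} proved ground state superfluidity in the
Gross-Pitaevskii limit, and Deuchert, Seiringer and Yngvason \cite{DSY}
proved condensation in that limit at positive temperature. Both results
require $N\to\infty$ with a vanishing scattering length. At finite $N$,
Leggett's variational method \cite{Leggett,PTR} bounds the superfluid
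response from above. His lower bound is heuristic and can fail
\cite{PAM}. We know of no proven inequality that relates $\is$ to the
cycle numbers of an interacting gas.

Here we derive identities that contain the formulas of Ref.~\cite{SW}
and hold for general traps and pair potentials. They enclose both
moments between two cycle sums whenever the Laplacians of the potentials
are suitably bounded. The lower bound needs no small parameter and
covers the three-dimensional Coulomb gas of Ref.~\cite{DFB} at any
coupling.

Our tools are known. Integration by parts in a Gibbs measure underlies
the Cram\'er-Rao inequality and the inequalities of Mermin \cite{Mermin}
and of Brascamp and Lieb \cite{BL}. The use of H\"ormander's estimate
\cite{Hormander} together with a circular symmetry is due to Berndtsson
and Cordero-Erausquin \cite{Berndtsson,Cordero}. The step specific to
our problem is to combine rotations of the paths with a displacement
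along imaginary time. This reduces the Hessians of the potentials to
their Laplacians and loses nothing for the ideal gas.

Section~\ref{sec:can} sets up the canonical averages.
Section~\ref{sec:super} contains the identities and the sharp bounds,
and Sec.~\ref{sec:any} treats arbitrary pair potentials. In
Sec.~\ref{sec:comp} we compare with the ideal gas.

\section{Canonical averages with interactions}
\label{sec:can}

We use units $\hbar=m=1$ and study $N$ spinless bosons in three
dimensions at inverse temperature $\beta$, with
\begin{equation}
H=\sum_j\frac{{\bf p}_j^2}{2}+U,\quad
U=\sum_jV(\vr_j)+\sum_{i<j}v(\vr_i-\vr_j).
\end{equation}
The pair potential $v$ is even. Unless stated otherwise, $V$ and $v$ are
smooth, they and their first two derivatives grow at most polynomially,
and $U\ge\frac12\omega_0^2\sum_j\vr_j^2-{\rm const}$ for some
$\omega_0>0$.

By the Feynman-Kac formula the partition function is
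$\sum_PZ_P/N!$. Here $Z_P$ is an integral over paths with
$\vr_j(\beta)=\vr_{Pj}(0)$ and with the positive weight $\e^{-S}$,
\begin{equation}
S=\int_0^\beta dt\,\Big(\frac12\sum_j\dot\vr_j^2+U\Big).
\end{equation}
We write $\E$ for the average at a fixed permutation $P$. Averaging also
over $P$, with weights $Z_P$, gives the canonical average
$\langle\cdot\rangle$. If $C_q$ is the number of $q$-cycles of $P$, then
$\langle C_q\rangle$ always refers to the \emph{interacting} gas.

The paths on a $q$-cycle join into one loop of duration $\tau=q\beta$.
For functions on these loops we use the scalar product
$(h,h')=\sum_j\int_0^\beta h_jh_j'\,dt$, summed over Cartesian
components where present. The operator $D=d/dt$ is antisymmetric. On
each loop its eigenvalues are $i\nu$ with $\nu\in(2\pi/\tau)\mathbb Z$.
For a reference frequency $\omega>0$ we define the non-negative
operators
\begin{equation}
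G=(\omega^2-D^2)^{-1},\quad R=-D^2G,\quad \Gamma=GRG
\end{equation}
on scalar functions. On one loop,
$\sum_\nu(\nu^2+\omega^2)^{-1}=(\tau/2\omega)\coth(\omega\tau/2)$.
Applying $1+\frac12\omega\partial_\omega$ gives
\begin{equation}
\sum_\nu\frac{\nu^2}{(\nu^2+\omega^2)^2}
=\frac{\tau\sigma(\omega\tau)}{4\omega},\quad
\sigma(u)=\frac{\sinh u-u}{\cosh u-1}.
\end{equation}
A comparison of Taylor coefficients shows that $\sigma$ increases from 0
to 1 and that $\sigma(u)\le u/3$. Summing over the loops we obtain the
two cycle sums
\begin{align}
\tcl(\omega)&=\frac2\beta\langle\Tr G\rangle
=\sum_{q=1}^N\frac{\coth(q\beta\omega/2)}{\omega}\langle qC_q\rangle,
\label{eq:tcl}\\
\ts(\omega)&=\frac4\beta\langle\Tr RG\rangle
=\sum_{q=1}^N\frac{\sigma(q\beta\omega)}{\omega}\langle qC_q\rangle .
\label{eq:ts}
\end{align}
In this notation the result of Ref.~\cite{SW}, for an ideal gas with
radial trap frequency $\omega_\perp$, reads $\icl=\tcl(\omega_\perp)$
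and $\is=\ts(\omega_\perp)$.

In the calculations we first keep only the modes with
$|\nu|\le\nu_{\max}$, so that $\E$ is a finite-dimensional integral. To
remove the cutoff, write the measure as the Gaussian measure of
frequency $\omega_0$ times a weight. This weight is bounded by our
assumption on $U$. Under the Gaussian measure, the truncated paths (as
functions of $t$ as well) and their enclosed areas converge in every
$L^p$, $p<\infty$. The same then holds for $U$ and its first two
derivatives along the paths. The kernels of $G$, $G^2$ and $\Gamma$
converge uniformly. Hence all averages in our final formulas converge as
$\nu_{\max}\to\infty$.

Let $X$ denote the paths, or some of their Cartesian components. For a
displacement $b=h+BX$ with constant $h$ and $B$, put
$\delta b=(b,\nabla S)-\Tr B$. Integration by parts gives
\begin{equation}
\E[F\,\delta b]=\E(b,\nabla F)
\label{eq:ibp}
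\end{equation}
for any $F$ that grows at most polynomially, together with its gradient.
The choice $F=1$, with $Bb$ in place of $b$, shows that
$\E(Bb,\nabla S)=\Tr B^2$. The choice $F=\delta b$ then yields
\begin{equation}
\E(\delta b)^2=\E(b,S''b)+\Tr B^2,
\label{eq:norm}
\end{equation}
where $S''$ is the Hessian. Expanding $\E(F-\delta b)^2$, we arrive at
\begin{align}
\E F^2={}&\E(F-\delta b)^2+2\E(b,\nabla F)\nonumber\\
&-\E(b,S''b)-\Tr B^2 .
\label{eq:master}
\end{align}

\section{Superfluidity in a general trap}
\label{sec:super}

The two moments of inertia about the $z$-axis are
\begin{align}
\icl&=\sum_j\langle x_j^2+y_j^2\rangle,\\
\iqm&=\frac1\beta\,\partial_\Omega^2
\ln\Tr\e^{-\beta(H-\Omega L_z)}\Big|_{\Omega=0}.
\end{align}
With cylindrical symmetry, $\iqm=\beta\langle L_z^2\rangle$. The
rotation amounts to a vector potential $\Omega\,{\bf e}_z\times\vr$ and
a centrifugal potential. By the Feynman-Kac-It\^o formula \cite{Simon}
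it multiplies the weight of the paths by
$\exp[2i\Omega A+\frac12\Omega^2\int\sum_j(x_j^2+y_j^2)dt]$, where
$A=\frac12\sum_j\int(x_j\,dy_j-y_j\,dx_j)$. Time reversal gives
$\langle A\rangle=0$, and one obtains the area formula
\cite{SKC,Ceperley}
\begin{equation}
\is=\frac4\beta\langle A^2\rangle .
\label{eq:area}
\end{equation}

We treat two cases together. For $d=2$, $X$ consists of the $x$ and $y$
components of the paths, and there is $n=1$ rotation generator,
$J_1(x,y)=(-y,x)$. For $d=3$, $X$ consists of all components, and there
are $n=3$ generators, $J_a\vr={\bf e}_a\times\vr$. Gradients, Hessians
and the Laplacian $\Delta$ refer to these $d$ components. A bar denotes
the mean over the $n$ axes. The corresponding areas are
\begin{equation}
A_a=\tfrac12(J_aX,DX),\qquad \nabla A_a=-J_aDX .
\end{equation}
We also set $J_0=1$. Every vector $b\in\mathbb R^d$ then satisfies
\begin{equation}
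\sum_{a=0}^n(J_ab)(J_ab)^{\rm T}=|b|^2\,\openone .
\label{eq:frame}
\end{equation}

Let $W=U-\frac12\omega^2\sum_jX_j^2$, and let $f_j(t)=\nabla_jW$ be its
gradient along the paths. Then $\nabla S=G^{-1}X+f$ and
$S''=G^{-1}+W''$, projected on the retained modes. Define an operator
$\Lambda$ on scalar functions by
\begin{align}
(h,\Lambda h)=\int_0^\beta\! dt\,\Big\{&\sum_j
[\Delta V(\vr_j)-d\omega^2]\,h_j^2\nonumber\\
&+\sum_{i<j}\Delta v(\vr_i-\vr_j)\,(h_i-h_j)^2\Big\}.
\label{eq:lambda}
\end{align}
The form $(b,W''b)$ has the same structure, with Hessians evaluated on
the vectors $b_j$ and $b_i-b_j$. Applying (\ref{eq:frame}) to each of
these vectors gives
\begin{equation}
\sum_{a=0}^n(J_ab,W''J_ab)=(b,\Lambda b).
\label{eq:lap}
\end{equation}

We begin with the classical moment. In (\ref{eq:master}) take
$F=(h,X^\mu)$ for one component $\mu$, and let $b$ be the constant
displacement $Gh$ in that direction. Then $\delta b-F=(Gh,f^\mu)$, so
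\begin{equation*}
\E(h,X^\mu)^2=(h,Gh)+\E(Gh,f^\mu)^2-\E(Gh,W''_{\mu\mu}Gh).
\end{equation*}
Let $M=1$ or $M=R$. We sum over $\mu$ and over $h=M^{1/2}e_k$, where the
$e_k$ form a real orthonormal basis, and get
\begin{align}
\E(X,MX)={}&d\,\Tr MG+\E(f,GMGf)\nonumber\\
&-\E\,\Tr\Lambda GMG .
\label{eq:cov}
\end{align}
Since $\bar I_{\rm class}=(2/d\beta)\langle(X,X)\rangle$, the case $M=1$
gives
\begin{equation}
\bar I_{\rm class}=\tcl(\omega)+\frac{2}{d\beta}
\big\langle(f,G^2f)-\Tr\Lambda G^2\big\rangle .
\label{eq:idcl}
\end{equation}

For the areas we introduce the smoothed velocity $w=GDX$ and take
$F=A_a$, $b=-\frac12J_aw$. Here $\Tr B=0$ and
$\Tr B^2=\frac12\Tr RG$. Moreover $(b,G^{-1}X)=A_a$, so that
$F-\delta b=\frac12(J_aw,f)$. With $Q_a=\E(J_aX,RJ_aX)$ we have
$2\E(b,\nabla F)=Q_a$ and $\E(b,G^{-1}b)=Q_a/4$. Thus
\begin{align}
4\E A_a^2={}&\E(J_aw,f)^2+3Q_a-2\Tr RG\nonumber\\
&-\E(J_aw,W''J_aw).
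\label{eq:one}
\end{align}

To use (\ref{eq:lap}) we still need the term $a=0$. It is supplied by
$F=0$ and $b=\frac12w$, a displacement along imaginary time. Now
$(b,G^{-1}X)=\frac12(DX,X)=0$, $\Tr B=0$ and
$\Tr B^2=-\frac d4\Tr RG$. With $Q=\E(X,RX)$ this leads to
\begin{equation}
0=\E(w,f)^2-Q+d\,\Tr RG-\E(w,W''w).
\label{eq:zero}
\end{equation}
We add (\ref{eq:zero}) to the sum of (\ref{eq:one}) over
$a=1,\ldots,n$. Because $\sum_{a=1}^nQ_a=(d-1)Q$ and $n=d(d-1)/2$, the
terms without $W$ combine to
\begin{equation*}
4n\,\Tr RG+(3d-4)(Q-d\,\Tr RG).
\end{equation*}
The last bracket is given by (\ref{eq:cov}) with $M=R$. After averaging
over $P$ we find
\begin{align}
\bar I_{\rm s}={}&\ts(\omega)+\frac1{n\beta}
\Big\langle\sum_{a=0}^n(J_aw,f)^2+(3d-4)(f,\Gamma f)\Big\rangle
\nonumber\\
&-\frac1{n\beta}\big\langle(w,\Lambda w)
+(3d-4)\Tr\Lambda\Gamma\big\rangle .
\label{eq:ids}
\end{align}
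The identities (\ref{eq:idcl}) and (\ref{eq:ids}) hold for every
$\omega>0$, and their difference is the quantum mechanical moment. For
the ideal gas of Ref.~\cite{SW}, with $d=2$ and $\omega=\omega_\perp$,
both $f$ and $\Lambda$ vanish and only the cycle sums remain.

All terms containing $f$ are non-negative, so a lower bound follows as
soon as $\Lambda\le0$. Suppose that, for constants $V_+$ and $v_+\ge0$,
\begin{equation}
\Delta V\le dV_+,\quad \Delta v\le dv_+,\quad
\omega_+^2=V_++Nv_+ .
\label{eq:plus}
\end{equation}
Since $\sum_{i<j}(h_i-h_j)^2\le N\sum_jh_j^2$, we have $\Lambda\le0$ at
$\omega=\omega_+$. Therefore
\begin{equation}
\bar I_{\rm s}\ge\ts(\omega_+),\qquad
\bar I_{\rm class}\ge\tcl(\omega_+).
\label{eq:lower}
\end{equation}
Neither symmetry nor convexity has been assumed. The Laplacian of $v$
may be arbitrarily large and negative.

For an upper bound we take $d=2$ and assume cylindrical symmetry: $V$
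and $v$ depend on $x,y$ only through $x^2+y^2$. Suppose also that, with
$v_-\ge0$,
\begin{equation}
\Delta V\ge2V_-,\quad \Delta v\ge-2v_-,\quad
\omega_-^2=V_--Nv_->0 .
\label{eq:minus}
\end{equation}
Then $\Lambda\ge0$ at $\omega=\omega_-$. We fix the $z$ components of
the paths and regard $\zeta_k=(e_k,x+iy)$ as complex coordinates. By
(\ref{eq:lap}), the complex Hessian
$\partial^2S/\partial\zeta_k\partial\bar\zeta_l$ in a direction $b$ is
\begin{equation}
\tfrac14\big[(b,S''b)+(J_1b,S''J_1b)\big]\ge\tfrac12(b,G^{-1}b).
\end{equation}

We now use H\"ormander's theorem (Theorem 2.2.1$'$ of
Ref.~\cite{Hormander}). Let $S$ be a smooth function on $\mathbb C^K$
whose complex Hessian is at least the unit matrix. Then, for every
$\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(\e^{-S})$, the
equation $\bar\partial F_1=\alpha$ has a solution with
$\int|F_1|^2\e^{-S}\le\int\sum_k|\alpha_k|^2\e^{-S}$.

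We apply this in the variables $(2G)^{-1/2}\zeta$ to
$\alpha=\bar\partial F$, where $F$ is a polynomial orthogonal to all
square integrable holomorphic functions. The difference $F-F_1$ is
holomorphic, so $\E|F|^2\le\E|F_1|^2$ and
\begin{equation}
\E|F|^2\le2\,\E\|G^{1/2}\bar\partial F\|^2 .
\label{eq:horm}
\end{equation}

The orthogonality comes from the symmetry. The weight is invariant under
$\zeta\to\e^{i\theta}\zeta$, and the mean of a holomorphic function
$\Psi$ over such a circle is $\Psi(0)$. Hence $\E[(h,x+iy)\Psi]=0$, and
$F=(h,x-iy)$ is admissible. For this choice (\ref{eq:horm}) reads
$\E[(h,x)^2+(h,y)^2]\le2(h,Gh)$, which implies
\begin{equation}
\E(X,MX)\le2\,\Tr MG .
\label{eq:covup}
\end{equation}
The area is invariant under the rotation and odd under the symmetry
$y\to-y$. Hence $\E[A\Psi]=\Psi(0)\E A=0$, and $F=A$ is admissible too.
With $\bar\partial=\frac12(\nabla_x+i\nabla_y)$ we obtain
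\begin{equation}
\E A^2\le\tfrac12\E(X,RX)\le\Tr RG .
\label{eq:areaup}
\end{equation}
We average (\ref{eq:covup}) for $M=1$ and (\ref{eq:areaup}) over the $z$
components and over $P$. Together with (\ref{eq:lower}) for $d=2$ this
gives
\begin{equation}
\begin{gathered}
\ts(\omega_+)\le\is\le\ts(\omega_-),\\
\tcl(\omega_+)\le\icl\le\tcl(\omega_-).
\end{gathered}
\label{eq:both}
\end{equation}
The left inequalities require only (\ref{eq:plus}). The right ones
require only (\ref{eq:minus}) and cylindrical symmetry.

The identities (\ref{eq:idcl}), (\ref{eq:ids}) and the bounds
(\ref{eq:lower}), (\ref{eq:both}) are our main result. They hold for all
$N$ and $\beta$. For the gas of Ref.~\cite{SW} one has
$\omega_+=\omega_-=\omega_\perp$, so all four inequalities in
(\ref{eq:both}) are attained.

\section{Arbitrary pair potentials}
\label{sec:any}

Condition (\ref{eq:plus}) involves the largest value of $\Delta v$,
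multiplied by $N$. For short-range forces this is wasteful. We now
replace it by a mean curvature, at the cost of a universal factor.

Let $[V'']_+$ be the larger eigenvalue of the Hessian in $x,y$, or zero
if that eigenvalue is negative. Put
\begin{equation}
\kappa_j=[V''(\vr_j)]_++2\sum_{i\ne j}[v''(\vr_i-\vr_j)]_+ ,
\end{equation}
and let $\omega_q^2$ be the canonical mean of $\kappa_j$, given that
particle $j$ lies on a $q$-cycle. It is positive because the trap
confines. For a displacement $h$ along $x$ or along $y$, the inequality
$(h_i-h_j)^2\le2h_i^2+2h_j^2$ gives
\begin{equation}
(h,S''h)\le(Dh,Dh)+(h,\kappa h).
\label{eq:curv}
\end{equation}
At fixed $P$ the measure is invariant under a common time shift of all
loops. Hence $\E\kappa_j(t)$ has a constant value $\kappa_\gamma$ along
each loop $\gamma$.

Divide a loop of duration $\tau=q\beta$ into $p$ arcs of length
$\ell=\tau/p$, where $p$ depends only on $q$, and set $\nu=2\pi/\ell$.
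On the $k$-th arc, with local time $0\le t\le\ell$, define
\begin{equation}
\chi_k=\sin\nu t,\quad \eta_k=1-\cos\nu t,\quad \xi_k=(\chi_k,x).
\end{equation}
Both functions are zero outside the arc. They have square integrable
derivatives, so their Fourier truncations converge uniformly and in the
norm of the derivative. The inequalities below therefore pass to the
limit $\nu_{\max}\to\infty$.

We first show that $\xi_k$ cannot be too small. Use (\ref{eq:ibp}) and
(\ref{eq:norm}) with the displacement $\chi_k$ along $x$. For any test
function $\varphi$, the Schwarz inequality and (\ref{eq:curv}) give
\begin{equation}
[\E\varphi'(\xi_k)]^2\le\frac2\ell(\nu^2+\kappa_\gamma)\,
\E\varphi(\xi_k)^2 .
\end{equation}
This bounds the Fisher information of $\xi_k$. Its probability density
$\psi^2$ obeys $4\int\psi'^2\le2(\nu^2+\kappa_\gamma)/\ell$. The lowest
eigenvalue of $-d^2/d\xi^2+|\xi|$ is $1.018\ldots>1$, the modulus of the
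first zero of ${\rm Ai}'$. By rescaling $\xi$ one deduces
$(\int\psi'^2)(\int|\xi|\psi^2)^2\ge4/27$, and so
\begin{equation}
(\E|\xi_k|)^2\ge\frac{8}{27}\,\frac{\ell}{\nu^2+\kappa_\gamma}.
\label{eq:xi}
\end{equation}

Next we displace the $y$ components by
$b=\sum_{\gamma,k}c_\gamma\,{\rm sgn}(\xi_k)\,\eta_k$, with constants
$c_\gamma$. At fixed $x$ and $z$ this is a constant displacement, so
(\ref{eq:master}) applies with $B=0$. The arcs do not overlap. Thus
$b^2$ and $(Db)^2$ do not depend on the paths, and only the mean of
$\kappa$ enters. Since $A=(x,Dy)$ and $D\eta_k=\nu\chi_k$, we get
\begin{equation}
\E A^2\ge\sum_{\gamma,k}\Big[2c_\gamma\nu\,\E|\xi_k|
-\frac{\ell}{2}c_\gamma^2(\nu^2+3\kappa_\gamma)\Big].
\end{equation}
Inserting (\ref{eq:xi}) and maximizing over $c_\gamma$ gives
\begin{equation}
\E A^2\ge\frac{8}{27\pi}\sum_\gamma
\frac{\tau\nu^3}{(\nu^2+\kappa_\gamma)(\nu^2+3\kappa_\gamma)} .
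\end{equation}
Each term is convex in $\kappa_\gamma$. On averaging over $P$, Jensen's
inequality therefore allows us to replace $\kappa_\gamma$ by
$\omega_q^2$. With $u=q\beta\omega_q$ and $s=\nu/\omega_q=2\pi p/u$,
\begin{equation}
\is\ge\frac{32}{27\pi}\sum_q\frac{\langle qC_q\rangle}{\omega_q}\,
\frac{1}{s+4/s+3/s^3}.
\end{equation}

It remains to choose $p$. For $u\ge\pi$ we can arrange $2\le s\le4$. The
denominator is convex in $s$, so it is then at most $323/64$, while
$\sigma(u)\le1$. For $u<\pi$ we take $p=1$. Then $s>2$ and
$\sigma(u)\le2\pi/(3s)$, so the denominator times $\sigma(u)$ is at most
$35\pi/24<323/64$. Since $(32/27\pi)(64/323)>1/14$, we conclude that
\begin{equation}
\is\ge\frac1{14}\sum_{q=1}^N
\frac{\sigma(q\beta\omega_q)}{\omega_q}\langle qC_q\rangle .
\label{eq:any}
\end{equation}
This holds for every trap and pair potential of Sec.~\ref{sec:can},
whatever the sign and strength of the interaction. The factor $1/14$ is
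not optimized.

\section{Examples and comparison to the ideal gas}
\label{sec:comp}

Our first comparison concerns the superfluid fraction. The functions
$\omega\ts(\omega)$ and $\omega^2\tcl(\omega)$ increase with $\omega$.
For any $\omega\in[\omega_-,\omega_+]$, Eq.~(\ref{eq:both}) therefore
gives
\begin{equation}
\frac{\omega_-^2}{\omega_+^2}\,\frac{\ts(\omega)}{\tcl(\omega)}
\le\frac{\rho_{\rm s}}{\rho}\le
\frac{\omega_+^2}{\omega_-^2}\,\frac{\ts(\omega)}{\tcl(\omega)} .
\end{equation}
As an example, add the repulsion $v=g\,\e^{-r^2/2r_0^2}$ to the gas of
Ref.~\cite{SW}. Then $v_-=g/r_0^2$ and $v_+=\e^{-2}g/r_0^2$. If
$\tilde g=Ng/(r_0\omega_\perp)^2<1$, the formula of Ref.~\cite{SW},
evaluated with the interacting cycle numbers, is correct within the
factor $(1+\e^{-2}\tilde g)/(1-\tilde g)$. This estimate is uniform in
$N$ and in the temperature, including the transition region.

The second example is a spherical trap, $V=\frac12\omega^2r^2$, with
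\begin{equation}
v=\frac{g}{(r^2+r_0^2)^{\alpha/2}},\qquad g,r_0,\alpha>0 .
\label{eq:power}
\end{equation}
All axes are equivalent, so we may use $d=3$ and drop the bars. The
Laplacian is
\begin{equation}
\Delta v=g\alpha\,
\frac{(\alpha-1)r^2-3r_0^2}{(r^2+r_0^2)^{\alpha/2+2}} .
\label{eq:lapv}
\end{equation}
For $\alpha\le1$ it is negative. Then $\omega_+=\omega$, and
\begin{equation}
\is\ge\frac1\omega\sum_{q=1}^N\sigma(q\beta\omega)\langle qC_q\rangle
\label{eq:coul}
\end{equation}
for all $N$, $\beta$ and $g$. As $r_0\to0$ the weights of the paths
decrease monotonically. By dominated convergence, (\ref{eq:coul}) and
$\icl\ge\tcl(\omega)$ hold for the Coulomb potential $g/r$ itself. In an
anisotropic harmonic trap the same argument applies to the mean over the
three axes, with $3\omega^2=\omega_x^2+\omega_y^2+\omega_z^2$.

The value $\alpha=1$ is the exact limit of validity of (\ref{eq:coul}).
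To see this, let $\alpha>1$ and $N=2$, and replace $U(\vr_1,\vr_2)$ by
$U(\epsilon\vr_1,\epsilon\vr_2)$ with small $\epsilon$. The new
potentials belong to the same family, with trap frequency
$\epsilon\omega$. Since $v$ is bounded, a comparison with the ideal gas
shows that the transposition contributes $O(\epsilon^3)$ to both sides
of (\ref{eq:coul}). For the identity permutation write the paths as
$c/\epsilon+Y$, where $c$ is constant and $Y$ consists of Brownian loops
with zero time average. Then
\begin{equation*}
\int_0^\beta\! U(c+\epsilon Y)\,dt
=\beta U(c)+\frac{\epsilon^2}{2}(Y,U''(c)Y)+O(\epsilon^3).
\end{equation*}
The remainder is bounded by ${\rm const}\,\epsilon^3\int|Y|^3dt$, and
the left side is at least $\frac12\beta\omega^2c^2$. We may therefore
expand the weight under the integral.

For one free loop, the mean of $A^2$ at fixed $Y^x$ is $(Y^x,Y^x)$. This
quantity has mean $\beta^2/12$ and variance
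$2\sum_{\nu\ne0}\nu^{-4}=\beta^4/360$. The same holds for $Y^y$. The
component $Y^z$ is independent of $A$, and the off-diagonal entries of
$U''$ drop out by reflection symmetry. Hence
\begin{equation*}
\is=\frac{2\beta}{3}-\frac{\beta^3\epsilon^2}{180}
\sum_{j}\big\langle(\partial_{x_j}^2+\partial_{y_j}^2)U
\big\rangle_{\rm B}+O(\epsilon^3),
\end{equation*}
where $\langle\cdot\rangle_{\rm B}$ has the Boltzmann weight
$\e^{-\beta U(c)}$. With $\sigma(u)=u/3-u^3/90+\ldots$ the contribution
of the trap cancels in the difference
\begin{equation}
\is-\ts(\epsilon\omega)=-\frac{\beta^3\epsilon^2}{135}
\langle\Delta v\rangle_{\rm B}+O(\epsilon^3).
\end{equation}
For large $g$, all global minima of $\omega^2r^2/4+v(r)$ lie in the
region where (\ref{eq:lapv}) is positive. For large $\beta$ we then have
$\langle\Delta v\rangle_{\rm B}>0$, and (\ref{eq:coul}) fails for small
$\epsilon$. Within the family (\ref{eq:power}), the bound thus holds for
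all parameters if and only if $\alpha\le1$.

Finally, we eliminate the interacting cycle numbers for the Coulomb gas
in the spherical trap. Here $W\ge0$ is the Coulomb energy. Put
$u_q=q\beta\omega$ and $\phi(u)=u[1-\sigma(u)]$. The function $\phi$ is
non-negative, has a finite maximum $\phi_*$ and decays exponentially.
Equation (\ref{eq:coul}) states that
$\omega\is\ge N-\langle\Phi\rangle/u_1$, where
$\Phi=\sum_q\phi(u_q)C_q$. Let $\langle\cdot\rangle_0$ be the ideal gas
average. For $\vartheta>0$, two applications of Jensen's inequality give
\begin{equation*}
\e^{\vartheta\langle\Phi\rangle}\le
\frac{\langle\e^{\vartheta\Phi-\int W dt}\rangle_0}
{\langle\e^{-\int W dt}\rangle_0}
\le\e^{\beta\langle W\rangle_0}\,\frac{Z_N(\vartheta)}{Z_N(0)} .
\end{equation*}
The numbers $Z_N(\vartheta)$ follow from the usual cycle recursion
\cite{SW} with modified weights,
\begin{equation}
NZ_N=\sum_{q=1}^Nz_q\,\e^{\vartheta\phi(u_q)}Z_{N-q},\qquad Z_0=1,
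\end{equation}
where $z_q=(1-\e^{-u_q})^{-3}$. Therefore
\begin{equation}
\omega\is\ge N-\frac{1}{\vartheta\beta\omega}
\Big[\ln\frac{Z_N(\vartheta)}{Z_N(0)}+\beta\langle W\rangle_0\Big].
\label{eq:explicit}
\end{equation}

In the ideal gas at fixed $P$, the vector $\vr_i-\vr_j$ is an isotropic
Gaussian. If $\Sigma$ is its variance per component, the mean of $1/r$
is $(2/\pi\Sigma)^{1/2}$. For particles on different cycles,
$1/\Sigma\le\omega$. For particles $k$ steps apart on a $q$-cycle, the
kernel of $G$ gives
\begin{align*}
\frac1\Sigma&=\frac\omega2
\Big(\coth\frac{u_k}2+\coth\frac{u_{q-k}}2\Big)\\
&\le\omega+\frac1{k\beta}+\frac1{(q-k)\beta}.
\end{align*}
Summing over all pairs, we obtain with $\lambda=Ng/\sqrt\omega$
\begin{equation}
\langle W\rangle_0\le\frac{\lambda N\omega}{\sqrt{2\pi}}
\Big(1+\frac{4}{\sqrt{N\beta\omega}}\Big).
\label{eq:w0}
\end{equation}
Equations (\ref{eq:explicit}) and (\ref{eq:w0}) bound $\is$ for every
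$N$ in terms of ideal gas quantities alone.

To evaluate this bound for large $N$, fix $T/T_{\rm c}\in(0,1)$, where
$kT_{\rm c}=\omega[N/\zeta(3)]^{1/3}$. The recursion shows that
$Z_N(\vartheta)$ is the sum of the first $N+1$ Taylor coefficients in
$s$ of $\exp\sum_{q\ge1}(z_q\e^{\vartheta\phi(u_q)}-1)s^q/q$. These
coefficients are non-negative, so $Z_N(\vartheta)$ is at most the value
of this function at $s=1$. For $\vartheta=0$, Markov's inequality shows
that it is at least $1-N_T/N$ times that value. Here
$N_T=\sum_q(z_q-1)=N(T/T_{\rm c})^3+o(N)$. Hence
\begin{align*}
\ln\frac{Z_N(\vartheta)}{Z_N(0)}
&\le\sum_q\frac{z_q}{q}\big(\e^{\vartheta\phi(u_q)}-1\big)+O(1)\\
&\le\vartheta u_1\sum_qz_q[1-\sigma(u_q)]
+O\Big(\frac{\vartheta^2\e^{\vartheta\phi_*}}{u_1}+1\Big),
\end{align*}
where we used $z_q\le4+4u_q^{-3}$. The same estimate and dominated
convergence show that the last sum is $\zeta(3)u_1^{-3}[1+o(1)]$. We
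choose $\vartheta=(\ln N)/(4\phi_*)$ and recall that
$u_1\propto N^{-1/3}$. All error terms in (\ref{eq:explicit}) are then
$o(N)$, provided that $\lambda=o(\ln N)$. Under this condition
\begin{equation}
\liminf_{N\to\infty}\frac{\omega\is}{N}\ge
1-\Big(\frac{T}{T_{\rm c}}\Big)^3 .
\end{equation}
To leading order, the charged gas thus withholds at least the moment of
inertia of the ideal condensate from the rotation.

\section{Summary and Conclusion}

We have extended the cycle formulas of Schneider and Wallis to exact
identities for interacting bosons in general traps. The sign of the
corrections is governed by the Laplacians of the potentials. This gives
two-sided bounds that are uniform in particle number and temperature and
become equalities for the ideal gas. For Coulomb repulsion the lower
bound holds at any coupling, and the Coulomb law is the steepest member
of the family (\ref{eq:power}) with this property. For all other smooth
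pair potentials, Eq.~(\ref{eq:any}) still bounds the deficit of inertia
from below by a cycle sum.

Two questions remain open. Our upper bound needs (\ref{eq:minus}), which
excludes strong short-range repulsion, and hard cores are not covered at
all. Moreover, the lower bounds give at most $\hbar/\omega$ per
particle, so they do not follow the growth of $\is$ when repulsion
swells the cloud far beyond the oscillator length. For smooth potentials
this growth is contained in the correction terms of (\ref{eq:ids}).
These are averages over the same paths as the area itself and could be
evaluated by PIMC.

\end{document}
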